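\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm,hyperref}
\usepackage[margin=80pt]{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{question}[subsubsection]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Perf}{\mathsf{Perf}}
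\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cn}{\mathsf{c}}
\newcommand{\gd}{\mathsf{gd}}

\begin{document}
\title{Counting cells over $\mE_3$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ring spectra, invariant cell number, growth dimension, braid groups, rank functions, Balmer spectrum}

\begin{abstract}
A ring spectrum $R$ has the {\bf invariant cell number property} if a sum of $n$ shifts of $R$ is never a retract of a module with fewer than $n$ cells. Chedalavada and Riedel recently established this for non-zero $\mE_4$-rings, and left open the cases of $\mE_3$- and $\mE_2$-rings. We prove it for all non-zero $\mE_3$-rings. More generally, the shifts of $R$ can be replaced by any $n$ perfect modules with non-zero tensor product. The proof adapts a growth estimate for tensor categories, due to Coulembier, Etingof and Ostrik, to the action of braid groups on tensor powers of cell complexes.

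The same estimate produces {\bf dimension functions}: real-valued functions on perfect modules which behave like the total dimension of homology with coefficients in a field. We show that, for every $\mE_3$-ring, each point of the Balmer spectrum is the kernel of a dimension function, which is unique if the ring is rational. We also show that the number of cells needed for the tensor powers of a module grows at a rate equal to the largest dimension of that module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The invariant cell number property}
Over a non-zero commutative ring, a free module of rank $n$ is not a retract of a free module of smaller rank. Leavitt's algebras \cite{Le} show that this can fail for associative rings. Over a ring spectrum $R$ one can ask for more, since modules can be built by attaching cells $\Sigma^tR$ to one another. Following \cite{CR}, we say that $R$ has the {\bf invariant cell number property} if no module $\Sigma^{t_1}R\oplus\cdots\oplus\Sigma^{t_n}R$ is a retract of a module with fewer than $n$ cells. Even when $\pi_\ast R$ is graded commutative this is not a formal matter. The homotopy groups of a cell complex are assembled from subquotients of $\pi_\ast R$, and these need not be finitely generated.

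After partial results for $\mE_\infty$-rings in \cite{Ri}, Chedalavada and Riedel proved in \cite{CR} that every non-zero $\mE_4$-ring has the property. They count cells with Schur functors, which requires an action of the symmetric groups on tensor powers. As they point out, their technique does not extend to $\mE_3$-rings, whose modules are only braided, nor to $\mE_2$-rings. We settle the case of $\mE_3$-rings, in a stronger form.

\begin{thmA}\label{ThmA}(Theorems~\ref{ThmICN} and~\ref{ThmSummands})
Let $R$ be a non-zero $\mE_3$-ring.
\begin{enumerate}
\item $R$ has the invariant cell number property.
\item If $Z_1,\dots,Z_n$ are perfect $R$-modules with $Z_1\otimes\cdots\otimes Z_n\neq0$, then $Z_1\oplus\cdots\oplus Z_n$ is not a retract of a module with fewer than $n$ cells.
\end{enumerate}
\end{thmA}

The case of $\mE_2$-rings remains open, see Question~\ref{QE2}.

\subsection{Dimension functions}\label{SecIntroDim}
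The classical way to bound a number of cells from below is to compute homology with coefficients in a field. We isolate the numerical properties of this procedure. A {\bf dimension function} for $R$ is a function $\rho$ from isomorphism classes of perfect $R$-modules to $\mR_{\ge0}$ such that
\begin{enumerate}
\item[(D1)] $\rho(R)=1$ and $\rho(\Sigma X)=\rho(X)$;
\item[(D2)] $\rho(X\oplus Y)=\rho(X)+\rho(Y)$ and $\rho(X\otimes Y)=\rho(X)\rho(Y)$;
\item[(D3)] $\rho(Y)\le\rho(X)+\rho(Z)$ for every cofibre sequence $X\to Y\to Z$.
\end{enumerate}
These are the normalised multiplicative ones among the rank functions of Chuang and Lazarev \cite{CL}. The kernel $\{X\mid\rho(X)=0\}$ of a dimension function is a prime thick subcategory, that is, a point of the Balmer spectrum \cite{Ba}.

For the sphere spectrum, every prime is the kernel of the dimension function given by a Morava $K$-theory, see \cite{HS}. For rational $\mE_\infty$-rings, every prime is detected by a map to a $2$-periodic field. This is due to Mathew \cite{Ma} in the noetherian case and to Barthel, Hyslop and Ramzi \cite{BHR} in general; see also \cite{Hy}, which draws on the theory of tensor categories of moderate growth. For general ring spectra such fields are not available, as one sees already from the stable module category of a cyclic group, see \cite{BKS}. Nevertheless, the dimensions always exist.

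\begin{thmA}\label{ThmB}(Theorems~\ref{ThmPrime} and~\ref{ThmRat})
Let $R$ be an $\mE_3$-ring.
\begin{enumerate}
\item Every prime thick subcategory of perfect $R$-modules is the kernel of a dimension function.
\item If $R$ is rational, this dimension function is unique.
\end{enumerate}
\end{thmA}

Irrational values cannot be avoided in part (1), see Example~\ref{ExTate}.

\subsection{Growth of tensor powers}
For a perfect module $X$, let $\cn(X)$ be the least number of cells of a module which has $X$ as a retract. Every dimension function is a lower bound for $\cn$. Asymptotically there are no other obstructions.

\begin{thmA}\label{ThmC}(Theorem~\ref{ThmMax})
For every non-zero perfect module $X$ over an $\mE_3$-ring,
$$\lim_{n\to\infty}\cn(X^{\otimes n})^{1/n}\;=\;\max_\rho\rho(X),$$
where $\rho$ runs over the dimension functions.
\end{thmA}

To our knowledge, Theorems~\ref{ThmA}(2), \ref{ThmB}(1) and~\ref{ThmC} are new also for general $\mE_\infty$-rings.

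\subsection{Origin of the method}
The main idea is taken from the work of Coulembier, Etingof and Ostrik on incompressible tensor categories. In \cite[\S 8.1]{CEO} they bound the length which an object $X$ can acquire under an arbitrary tensor functor, in terms of the growth of its tensor powers. To do so they estimate the size of the action of the symmetric group on $X^{\otimes n}$ in two ways, one of which passes to an associated graded object, and take $n$-th roots. They also observe that a braiding is enough for their argument.

In our setting the braid group acts on the associated graded of a power of a cell complex through the symmetric group. Hence the {\em simple} representations which occur in that power are representations of the symmetric group, and their dimension is bounded in terms of the number of cells. A large direct sum, on the other hand, forces large simple representations to occur. We use the ones labelled by staircase $p$-cores. These entered homotopy theory through J.~Smith's construction, see \cite[Appendix~C]{Ra}, and $p$-cores are also central to \cite{CR}. The outcome is a linear bound, Proposition~\ref{PropKey}. Taking tensor powers removes its constant and gives Theorem~\ref{ThmA}(1). To obtain dimension functions we combine the bound with Strassen's theory of asymptotic spectra \cite{St}.

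\subsection{Other results}
Corollary~\ref{CorAlg} gives the invariant cell number property for every non-zero $\mE_1$-ring which is finite over an $\mE_3$-ring. Corollary~\ref{CorLocal} bounds the number of direct summands of a perfect module in the local case. Corollary~\ref{CorThick} describes membership of thick subcategories numerically.

\section{Preliminaries}

We fix a non-zero $\mE_3$-ring $R$. We write $B_n$ and $S_n$ for the braid group and the symmetric group, and $\mN$ includes $0$.

\subsection{Perfect modules}

\subsubsection{}\label{SecMod}
Let $\Mod R$ be the stable $\infty$-category of left $R$-modules. By \cite[Proposition~7.1.2.6]{HA}, the categories of this form are precisely the presentably $\mE_2$-monoidal stable $\infty$-categories whose unit $\unit$ is a compact generator.

The homotopy category of an $\mE_2$-monoidal $\infty$-category is braided. Hence $B_n$ acts on $X^{\otimes n}$, naturally in $X$. All group actions below are actions in a homotopy category. The functor $S\mapsto R\otimes S$ from spectra to $\Mod R$ is $\mE_2$-monoidal. The action of $B_n$ on $(R\otimes S)^{\otimes n}$ is therefore induced from the permutation action of $S_n$ on $S^{\otimes n}$.

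\subsubsection{}\label{SecPerf}
The category $\Perf R$ of {\bf perfect} modules is the thick subcategory generated by $\unit$. It is closed under tensor products, its objects $X$ have duals $X^\vee\in\Perf R$, and all its thick subcategories are tensor ideals. By the snake relation,
\begin{equation}\label{EqSnake}
X\quad\text{is a retract of}\quad X\otimes X^\vee\otimes X\;\simeq\;X^{\otimes2}\otimes X^\vee.
\end{equation}
By iteration, $X$ belongs to the thick subcategory generated by $X^{\otimes n}$, for each $n\ge1$. In particular, tensor powers of non-zero perfect modules are non-zero.

A proper thick subcategory $\cP\subset\Perf R$ is {\bf prime} if $X\otimes Y\in\cP$ implies $X\in\cP$ or $Y\in\cP$. The set of primes is denoted by $\Spc R$. Its {\bf constructible topology} is generated by the sets $\{\cP\mid X\in\cP\}$ and their complements, and is Hausdorff.

\subsection{Filtered modules}

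\subsubsection{}\label{SecFil}
A filtered module is a diagram $\cdots\to F_{j-1}\to F_j\to\cdots$ in $\Mod R$, indexed by $\mZ$. We write $\gr_jF$ for the cofibre of $F_{j-1}\to F_j$, and set
$$|F|=\varinjlim F_j\qquad\text{and}\qquad\gr F=\bigoplus_j\gr_jF.$$
For filtered spectra with Day convolution, both functors are symmetric monoidal and preserve colimits, see \cite[\S\S 3.1--3.2]{Rot}. Tensoring with $\Mod R$ shows that filtered modules form an $\mE_2$-monoidal stable $\infty$-category $\Fil R$, and that $|-|$ and $\gr$ are $\mE_2$-monoidal functors $\Fil R\to\Mod R$.

We call $F$ {\bf finite} if $F_j=0$ for $j\ll0$ and $\gr_jF=0$ for $j\gg0$. For a module $A$, let $A(j)$ be the filtered module which is zero below $j$ and constant with value $A$ from $j$ onwards. The finite filtered modules are the iterated extensions of such objects. Since $A(i)\otimes A'(j)\simeq(A\otimes A')(i+j)$, they are closed under tensor products.

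\begin{lemma}\label{LemNil}
Let $F$ be a finite filtered module. In its endomorphism ring $[F,F]$ in the homotopy category of $\Fil R$, the ideal of all $f$ with $\gr f=0$ is nilpotent.
\end{lemma}
\begin{proof}
Define $F^{\le j}$ by $F^{\le j}_i=F_{\min(i,j)}$. We have cofibre sequences
$$F^{\le j-1}\to F^{\le j}\to(\gr_jF)(j),$$
natural in $F$. Let $H_j$ be the image of $[F,F^{\le j}]\to[F,F]$. If $\gr f=0$, the sequences show that $f\circ H_j\subset H_{j-1}$. Finally, $H_j=0$ for $j\ll0$ and $H_j=[F,F]$ for $j\gg0$.
\end{proof}

\subsection{Cell numbers}

\subsubsection{}\label{SecCell}
A {\bf module with $m$ cells} is a module $Y$ with a filtration $0=Y_0\to Y_1\to\cdots\to Y_m=Y$ whose successive cofibres are shifts of $\unit$. The perfect modules are the retracts of such modules. The {\bf cell number} $\cn(X)$ of $X\in\Perf R$ is the least $m$ for which $X$ is a retract of a module with $m$ cells.

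We have $\cn(\unit)=1$. The cell number is invariant under shifts and duals, and does not increase on passing to a retract. For a cofibre sequence $X\to Y\to Z$ we have
$$\cn(Y)\le\cn(X)+\cn(Z).$$
Indeed, if $X\oplus X'$ and $Z\oplus Z'$ have $a$ and $b$ cells, then their extension $Y\oplus X'\oplus Z'$ has $a+b$ cells. It follows that $\cn(X\otimes Y)\le\cn(X)\cn(Y)$ for all perfect $X,Y$.

\subsubsection{}
By Fekete's lemma, we can define the {\bf growth dimension}
$$\gd(X)\;=\;\lim_{n\to\infty}\cn(X^{\otimes n})^{1/n}.$$
It satisfies $\gd(X)\le\cn(X)$ and $\gd(X^{\otimes n})=\gd(X)^n$. The name is borrowed from \cite{CEO}, where length takes the place of the cell number. In the language of \cite{DHKK}, $\log\gd(X)$ is the entropy at $t=0$ of the functor $X\otimes-$.

\section{Braid groups and cell numbers}

\subsection{A linear bound}
All our main results, apart from the uniqueness statement, rest on the following estimate.

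\begin{prop}\label{PropKey}
For every non-zero $Z\in\Perf R$ and $M\ge1$,
$$M\;\le\;11\,\cn(Z)\,\cn(Z^{\oplus M}).$$
\end{prop}

The proof takes three lemmata. For a module $Y$ with cells $\Sigma^{t_1}\unit,\dots,\Sigma^{t_m}\unit$, let $V$ be the free graded abelian group with generators in degrees $t_1,\dots,t_m$. The group $S_n$ acts on $V^{\otimes n}$ with the Koszul sign rule. We denote by $I_n$ the kernel of the ring homomorphism
$$\mZ B_n\;\to\;\mZ S_n\;\to\;\End(V^{\otimes n}).$$

\begin{lemma}\label{LemGr}
Regard $Y$ as a filtered module.
\begin{enumerate}
\item The module $\gr(Y^{\otimes n})$ is $B_n$-equivariantly isomorphic to the free module on $V^{\otimes n}$.
\item Some power of $I_n$ acts as zero on the filtered module $Y^{\otimes n}$, and on $X^{\otimes n}$ for every retract $X$ of the module $|Y|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\gr Y\simeq R\otimes S$, where $S$ is a sum of spheres with homology $V$. By \ref{SecFil} and \ref{SecMod}, there are $B_n$-equivariant isomorphisms
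$$\gr(Y^{\otimes n})\;\simeq\;(\gr Y)^{\otimes n}\;\simeq\;R\otimes S^{\otimes n}.$$
A permutation acts on the sum of spheres $S^{\otimes n}$ by the same signed permutation matrix as on $V^{\otimes n}$. This proves (1).

The first claim in (2) follows from (1) and Lemma~\ref{LemNil}. The second follows because $X^{\otimes n}$ is an equivariant retract of $|Y^{\otimes n}|$, by naturality of the braiding.
\end{proof}

\begin{lemma}\label{LemSimple}
Take $X\in\Perf R$ and $n\ge1$, and consider the $\mZ B_n$-module $N=\pi_\ast(X^{\otimes n})$.
\begin{enumerate}
\item Every simple subquotient $D$ of $N$ is an $\mF_pS_n$-module for some prime $p$, and
$$\dim_{\mF_p}D\;\le\;\cn(X)^n.$$
\item If $p$ is a prime with $\pi_\ast(X)_{(p)}\neq0$, then $N$ has a simple subquotient which is an $\mF_pS_n$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $X$ as a retract of a module $Y$ with $m=\cn(X)$ cells. The ring $E=\mZ B_n/I_n$ is a quotient of $\mZ S_n$ and a subring of $\End(V^{\otimes n})$. As an abelian group it is thus free of rank at most $m^{2n}$.

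By Lemma~\ref{LemGr}(2), the ideal $I_n$ acts nilpotently on $N$, so a simple subquotient $D$ is an $E$-module. In particular $D$ is a non-zero finitely generated abelian group. Hence $pD\neq D$ for some prime $p$, and then $pD=0$. Simple $\mF_pS_n$-modules are absolutely simple, see \cite[Theorem~11.5]{Ja}, so $E\to\End_{\mF_p}(D)$ is surjective. This gives $(\dim D)^2\le m^{2n}$, proving (1).

For (2), the modules whose homotopy groups vanish after localising at $p$ form a thick subcategory. So $N_{(p)}\neq0$, by \ref{SecPerf}. One of the finitely many non-zero $E$-modules $I_n^jN/I_n^{j+1}N$ therefore contains an element $v$ which survives localisation at $p$. The finitely generated abelian group $Ev$ then satisfies $Ev/pEv\neq0$, and any simple quotient of $Ev/pEv$ will do.
\end{proof}

\begin{lemma}\label{LemCore}
Let $p$ be a prime, $M\ge1$ and $n=(p-1)M(M+1)/2$. The $\mF_pS_n$-module $(\mF_p^M)^{\otimes n}$ has a simple submodule of dimension at least $(M/11)^n$.
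\end{lemma}
\begin{proof}
Let $\lambda$ be the partition of $n$ with $\lambda_i=(p-1)(M+1-i)$ for $1\le i\le M$. Consider a box $(i,j)$ of $\lambda$, and let $(i',j)$ be the last box in its column. Then $s=\lambda_{i'}-j+1$ satisfies $1\le s\le p-1$, and the hook length of $(i,j)$ equals $p(i'-i)+s$. So all hook lengths are prime to $p$ and smaller than $pM$.

By the hook formula, the character labelled by $\lambda$ has $p$-defect zero. Hence the Specht module $S^\lambda$ over $\mF_p$ is simple. It is a submodule of the permutation module of shape $\lambda$, which is a direct summand of $(\mF_p^M)^{\otimes n}$. The hook formula and $n!\ge(n/e)^n$ give
$$\dim S^\lambda\;\ge\;\Big(\frac{n}{epM}\Big)^n\;=\;\Big(\frac{(p-1)(M+1)}{2ep}\Big)^n\;\ge\;\Big(\frac{M}{4e}\Big)^n,$$
and $4e<11$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropKey}]
Choose a prime $p$ with $\pi_\ast(Z)_{(p)}\neq0$. Take $n$ as in Lemma~\ref{LemCore} and put $W=(\mF_p^M)^{\otimes n}$. By Lemma~\ref{LemSimple}, $\pi_\ast(Z^{\otimes n})$ has a simple $\mF_pS_n$-module $D$ as a subquotient, and $\dim D\le\cn(Z)^n$.

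Naturality of the braiding gives an isomorphism of $\mZ B_n$-modules
$$\pi_\ast\big((Z^{\oplus M})^{\otimes n}\big)\;\simeq\;\pi_\ast(Z^{\otimes n})\otimes_{\mZ}(\mZ^M)^{\otimes n},$$
where $B_n$ acts diagonally on the right, and on the second factor by place permutations. That factor is a free abelian group, so $D\otimes W$ is a subquotient of the left-hand side. By Lemma~\ref{LemSimple}(1), all composition factors of $D\otimes W$ have dimension at most $\cn(Z^{\oplus M})^n$.

Consequently, all composition factors of $D^\ast\otimes D\otimes W$ have dimension at most $\cn(Z)^n\cn(Z^{\oplus M})^n$. The coevaluation of $D$ embeds $W$ in this module. Lemma~\ref{LemCore} thus yields
$$(M/11)^n\;\le\;\cn(Z)^n\,\cn(Z^{\oplus M})^n,$$
and we take $n$-th roots.
\end{proof}

\subsection{Invariance of the cell number}

\subsubsection{}\label{SecOrder}
Let $\preceq$ be the smallest preorder on isomorphism classes of perfect modules such that
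\begin{enumerate}
\item[(a)] $X\preceq Y$ if $X$ is a retract of $Y$;
\item[(b)] $\Sigma^tA\oplus A'\preceq A\oplus A'$ for all perfect $A,A'$ and $t\in\mZ$;
\item[(c)] $X\preceq A\oplus A'$ for every cofibre sequence $A\to X\to A'$.
\end{enumerate}
Each of the three families is preserved by adding, or tensoring with, a fixed module. The same is then true of $\preceq$. Splitting off one cell at a time shows that
\begin{equation}\label{EqArch}
X\;\preceq\;\unit^{\oplus\cn(X)}.
\end{equation}

\begin{lemma}\label{LemMono}
If $X\preceq Y$, then $\gd(X)\le\gd(Y)$.
\end{lemma}
\begin{proof}
It suffices to prove $\cn(X^{\otimes n})\le(n+1)\cn(Y^{\otimes n})$ for the relations (a), (b) and (c). Case (a) is clear. In the other two cases $Y=A\oplus A'$, and $Y^{\otimes n}=Q_0\oplus\cdots\oplus Q_n$, where $Q_j$ collects the terms with $j$ factors $A$. In particular $\cn(Q_j)\le\cn(Y^{\otimes n})$.

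In case (b) we have $X^{\otimes n}\simeq\bigoplus_j\Sigma^{tj}Q_j$. In case (c) we regard $A\to X$ as a filtered module. By \ref{SecFil}, $X^{\otimes n}$ then has a filtration with $n+1$ graded pieces, whose sum is $Y^{\otimes n}$. In both cases the inequality follows from \ref{SecCell}.
\end{proof}

\begin{theorem}\label{ThmICN}
For $X=\Sigma^{t_1}\unit\oplus\cdots\oplus\Sigma^{t_n}\unit$ we have $\gd(X)=\cn(X)=n$. In particular, $R$ has the invariant cell number property.
\end{theorem}
\begin{proof}
We may assume $n\ge1$. Proposition~\ref{PropKey}, with $Z=\unit$ and $M=n^k$, shows that the $k$-th tensor power of $\unit^{\oplus n}$ has cell number at least $n^k/11$. Hence $\gd(\unit^{\oplus n})\ge n$. Since $\unit^{\oplus n}\preceq X$, Lemma~\ref{LemMono} gives $n\le\gd(X)\le\cn(X)\le n$.
\end{proof}

\begin{question}\label{QE2}
Does every non-zero $\mE_2$-ring have the invariant cell number property? Our proof does not apply, as there is then no action of $B_n$ on tensor powers.
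\end{question}

\section{Dimension functions}

\subsection{First properties}
Let $\Dim R$ be the set of dimension functions, as defined in Section~\ref{SecIntroDim}. We give it the topology of pointwise convergence.

\begin{lemma}\label{LemBasic}
Take $\rho\in\Dim R$ and $X,Y\in\Perf R$.
\begin{enumerate}
\item If $X\preceq Y$ then $\rho(X)\le\rho(Y)$. Moreover, $\rho(X)\le\gd(X)$.
\item If $\rho(X)>0$, then $\rho(X)\rho(X^\vee)\ge1$ and $\rho(X)\ge1/\cn(X)$.
\item The space $\Dim R$ is compact, and its subset $U_X=\{\rho\mid\rho(X)>0\}$ is open and closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity is immediate from (D1)--(D3). With \eqref{EqArch} it gives $\rho(X)\le\cn(X)$. Applying this to $X^{\otimes n}$ completes the proof of (1).

By \eqref{EqSnake} we have $\rho(X)\le\rho(X)^2\rho(X^\vee)$. Since $\rho(X^\vee)\le\cn(X)$, this implies (2).

The space $\Dim R$ is cut out of $\prod_X[0,\cn(X)]$ by closed conditions, so it is compact. The set $U_X$ is clearly open, and it is closed by (2).
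\end{proof}

\subsection{The growth dimension as a maximum}

\begin{theorem}\label{ThmMax}
The space $\Dim R$ is non-empty, and for every non-zero $X\in\Perf R$,
$$\gd(X)\;=\;\max_{\rho\in\Dim R}\rho(X)\;\ge\;1.$$
\end{theorem}

We will use the following theorem of Strassen \cite{St}. See \cite[Chapter~2]{Zu} for this formulation.

\begin{theorem}[Strassen]\label{ThmStr}
Let $\cS$ be a commutative semiring with a preorder $\preceq$ such that:
\begin{enumerate}
\item for $m,n\in\mN$, we have $m\preceq n$ in $\cS$ if and only if $m\le n$;
\item $x\preceq y$ implies $x+z\preceq y+z$ and $xz\preceq yz$;
\item for all $x,y\in\cS$ with $y\neq0$, there is $r\in\mN$ with $x\preceq ry$.
\end{enumerate}
Put $\mathsf r(x)=\min\{r\in\mN\mid x\preceq r\}$. Then there exist monotone semiring homomorphisms $\phi:\cS\to\mR_{\ge0}$, and for every $x\succeq1$,
$$\lim_{n\to\infty}\mathsf r(x^n)^{1/n}\;=\;\max_\phi\phi(x).$$
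\end{theorem}

Condition (3) fails for the semiring of all perfect modules as soon as there is a non-zero proper thick subcategory. We therefore start with modules which have a free summand.

\begin{lemma}\label{LemPlus}
The space $\Dim R$ is non-empty. If $\mu(X)$ denotes the maximum of $\rho(X)$ over $\rho\in\Dim R$, then
$$\gd(\unit\oplus X)\;=\;1+\mu(X)\qquad\text{for all }X\in\Perf R.$$
\end{lemma}
\begin{proof}
Let $\cS$ consist of $0$ and the isomorphism classes of the modules $\unit\oplus X$, for $X\in\Perf R$. This is a semiring under $\oplus$ and $\otimes$, and it is commutative because of the braiding. We restrict the preorder of \ref{SecOrder} to $\cS$. Condition \ref{ThmStr}(1) follows from Lemma~\ref{LemMono} and Theorem~\ref{ThmICN}. Condition (2) was noted in \ref{SecOrder}. Condition (3) follows from \eqref{EqArch}, as every non-zero $y\in\cS$ satisfies $y\succeq1$.

For $x\in\cS$, Lemma~\ref{LemMono} and \eqref{EqArch} give $\gd(x)^n\le\mathsf r(x^n)\le\cn(x^n)$. Theorem~\ref{ThmStr} thus states that
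$$\gd(\unit\oplus X)\;=\;\max_\phi\phi(\unit\oplus X).$$

Every dimension function restricts to a monotone homomorphism on $\cS$. Conversely, given such a homomorphism $\phi$, put $\rho(X)=\phi(\unit\oplus X)-1$. We have $\rho(\unit)=1$. By monotonicity of $\phi$, the function $\rho$ is non-negative and invariant under shifts, and it satisfies (D3). The identities
$$(1+x)+(1+y)=1+(1+x+y)\quad\text{and}\quad(1+x)(1+y)=1+(x+y+xy)$$
show first that $\rho$ is additive and then that it is multiplicative. Hence $\rho\in\Dim R$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMax}]
For $0\le k\le n$, the module $(\unit\oplus X)^{\otimes n}$ has a sum of $\binom nk$ copies of the non-zero module $X^{\otimes k}$ as a retract. By Proposition~\ref{PropKey},
$$\binom nk\cn(X)^{-k}\;\le\;11\,\cn\big((\unit\oplus X)^{\otimes n}\big).$$
Summing over $k$ gives
$$\big(1+1/\cn(X)\big)^n\;\le\;11(n+1)\,\cn\big((\unit\oplus X)^{\otimes n}\big).$$
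By Lemma~\ref{LemPlus}, we obtain $\mu(X)\ge1/\cn(X)$. We apply this to $X^{\otimes n}$, use $\mu(X^{\otimes n})=\mu(X)^n$ and let $n$ tend to infinity, to find
\begin{equation}\label{EqLow}
\mu(X)\,\gd(X)\;\ge\;1.
\end{equation}
On the other hand, $\gd(X)^n\le\gd(\unit\oplus X^{\otimes n})=1+\mu(X)^n$ for all $n$. Therefore
\begin{equation}\label{EqUp}
\gd(X)\;\le\;\max\{1,\mu(X)\}.
\end{equation}
If we had $\mu(X)<1$, then \eqref{EqUp} would contradict \eqref{EqLow}. So $\mu(X)\ge1$, and \eqref{EqUp} reads $\gd(X)\le\mu(X)$. The reverse inequality is Lemma~\ref{LemBasic}(1).
\end{proof}

\subsection{Direct summands}

\begin{theorem}\label{ThmSummands}
If $Z_1,\dots,Z_n\in\Perf R$ satisfy $Z_1\otimes\cdots\otimes Z_n\neq0$, then
$$n\;\le\;\gd(Z_1\oplus\cdots\oplus Z_n)\;\le\;\cn(Z_1\oplus\cdots\oplus Z_n).$$
\end{theorem}
\begin{proof}
By Theorem~\ref{ThmMax}, there is $\rho\in\Dim R$ with $\prod_i\rho(Z_i)\ge1$. The inequality of arithmetic and geometric means gives $\sum_i\rho(Z_i)\ge n$. We conclude by Lemma~\ref{LemBasic}(1).
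\end{proof}

\begin{remark}
It is not enough to assume that each $Z_i$ is non-zero. If $R$ is a product of two non-zero rings, then $\unit$ has one cell and two non-zero summands.
\end{remark}

The following is a special case of Theorem~\ref{ThmSummands}.

\begin{corollary}\label{CorLocal}
Assume that $\Perf R$ is local, meaning that the zero subcategory is prime. Then a decomposition of $X\in\Perf R$ into non-zero direct summands has at most $\cn(X)$ terms. In particular, $X$ is a finite direct sum of indecomposable modules.
\end{corollary}

\begin{corollary}\label{CorAlg}
Let $R\to A$ be a map of $\mE_1$-rings such that $A$ is non-zero and perfect as a left $R$-module. Then $A$ has the invariant cell number property.
\end{corollary}
\begin{proof}
By Theorem~\ref{ThmMax}, there is $\rho\in\Dim R$ with $\rho(A)>0$. Suppose that a sum of $n$ shifts of $A$ is a retract of an $A$-module $Y$ with $m$ cells. After restriction to $R$ we find $n\rho(A)\le\rho(Y)\le m\rho(A)$.
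\end{proof}

\section{The Balmer spectrum}

By (D1)--(D3), taking kernels defines a map
$$\ker:\;\Dim R\;\to\;\Spc R.$$
By Lemma~\ref{LemBasic}(3), it is continuous for the constructible topology.

\subsection{Existence of a dimension function at each prime}

\begin{theorem}\label{ThmPrime}
The map $\ker:\Dim R\to\Spc R$ is surjective.
\end{theorem}

We first separate a single module from a thick subcategory.

\begin{lemma}\label{LemSep}
Let $\cJ\subset\Perf R$ be a thick subcategory and $X\notin\cJ$ a perfect module. There is $\rho\in\Dim R$ which vanishes on $\cJ$ and satisfies $\rho(X)\ge1$.
\end{lemma}
\begin{proof}
Since $\unit$ generates $\Mod R$, the localising subcategory generated by $\cJ$ is a two-sided tensor ideal. By \cite[Proposition~2.2.1.9]{HA}, the corresponding localisation of $\Mod R$ is presentably $\mE_2$-monoidal, and the localisation functor $L$ is $\mE_2$-monoidal. By \cite[Theorem~2.1]{Ne}, the object $L\unit$ is a compact generator, and the perfect modules annihilated by $L$ are precisely those in $\cJ$.

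By \ref{SecMod}, $L$ thus restricts to an exact monoidal functor $\Perf R\to\Perf R'$ with kernel $\cJ$, for some $\mE_3$-ring $R'$. As $LX\neq0$, Theorem~\ref{ThmMax} gives $\rho'\in\Dim R'$ with $\rho'(LX)\ge1$. We take $\rho=\rho'\circ L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPrime}]
Fix $\cP\in\Spc R$. The dimension functions which vanish on $\cP$ form a closed subset $C$ of the compact space $\Dim R$. For $X\notin\cP$, the set $C\cap U_X$ is closed by Lemma~\ref{LemBasic}(3), and non-empty by Lemma~\ref{LemSep}. Since $U_X\cap U_Y=U_{X\otimes Y}$ and $\cP$ is prime, these sets have the finite intersection property. They therefore have a common element, and its kernel is $\cP$.
\end{proof}

Lemma~\ref{LemSep} also gives the following criterion.

\begin{corollary}\label{CorThick}
For $X,Y\in\Perf R$, the following are equivalent:
\begin{enumerate}
\item $Y$ belongs to the thick subcategory generated by $X$;
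\item every dimension function which vanishes on $X$ vanishes on $Y$.
\end{enumerate}
\end{corollary}

\begin{example}\label{ExTate}
Let $k$ be a field of characteristic $p$, and let $R=k^{tC_p}$ be the Tate construction for the cyclic group of order $p$. Then $\Perf R$ is the stable category of finite dimensional $kC_p$-modules. Its indecomposable objects are the Jordan blocks $J_1,\dots,J_{p-1}$, and its split Grothendieck ring is the fusion ring of the Verlinde category $\mathsf{Ver}_p$, see \cite{Os}.

The only character of a fusion ring which is non-negative on the basis is the Frobenius--Perron dimension, see \cite[Proposition~3.3.6]{EGNO}. By Theorem~\ref{ThmMax}, $R$ thus has exactly one dimension function, and
$$\rho(J_i)\;=\;\gd(J_i)\;=\;\frac{\sin(i\pi/p)}{\sin(\pi/p)}.$$
For $p=5$ and $i=2$ this is the golden ratio.
\end{example}

\subsection{Uniqueness for rational rings}

\begin{theorem}\label{ThmRat}
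If $\pi_0R$ is a $\mQ$-algebra, then $\ker:\Dim R\to\Spc R$ is a homeomorphism for the constructible topology.
\end{theorem}

The proof rests on a decomposition of tensor powers into summands of small dimension.

\begin{lemma}\label{LemDec}
Assume that $\pi_0R$ is a $\mQ$-algebra. Take $X\in\Perf R$ and $n\ge1$, and put $m=\cn(X)$. There is a finite decomposition
$$X^{\otimes n}\;\simeq\;\bigoplus_{i\in\Lambda_n}X_i$$
such that $\rho(X_i)\le(n+1)^{m^2}$ for all $i\in\Lambda_n$ and all $\rho\in\Dim R$.
\end{lemma}
\begin{proof}
Write $X$ as a retract of a module $Y$ with $m$ cells. We use the notation of Lemma~\ref{LemGr}, with $V$ and $I_n$ tensored with $\mQ$. For some $r$, the algebra $\mQ B_n/I_n^r$ acts on the filtered module $Y^{\otimes n}$ and on $X^{\otimes n}$. Its quotient $E=\mQ B_n/I_n$ is the image of $\mQ S_n$ in $\End(V^{\otimes n})$, and hence a product of matrix algebras over $\mQ$.

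Write $1\in E$ as a sum of primitive orthogonal idempotents $e_i$, $i\in\Lambda_n$. Each $e_iV^{\otimes n}$ is a simple module over the commutant $\End_{S_n}(V^{\otimes n})$. As a vector space, this commutant is the $n$-th graded symmetric power of $V\otimes V^\ast$. Therefore
$$v_i\;:=\;\dim e_iV^{\otimes n}\;\le\;\dim\End_{S_n}(V^{\otimes n})\;\le\;(n+1)^{m^2}.$$

Lift the $e_i$ to orthogonal idempotents in $\mQ B_n/I_n^r$ with sum $1$. Idempotents split in triangulated categories with countable coproducts. We thus get decompositions $X^{\otimes n}\simeq\bigoplus_iX_i$ in $\Perf R$ and $Y^{\otimes n}\simeq\bigoplus_iF^i$ in $\Fil R$, where $F^i$ is finite and $X_i$ is a retract of $|F^i|$. By Lemma~\ref{LemGr}(1), $\gr F^i$ is a sum of $v_i$ shifts of $\unit$. Hence
$$\rho(X_i)\;\le\;\rho(|F^i|)\;\le\;\rho(\gr F^i)\;=\;v_i$$
for every $\rho\in\Dim R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRat}]
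The map is a continuous surjection from a compact space to a Hausdorff space, so it remains to prove that it is injective. Fix $X\in\Perf R$ and, for each $n$, a decomposition as in Lemma~\ref{LemDec}. Put $q_n=(n+1)^{m^2}$.

Let $\rho\in\Dim R$ have kernel $\cP$. The function $Z\mapsto\rho(Z^\vee)$ is again a dimension function, so both $\rho(X_i)$ and $\rho(X_i^\vee)$ are at most $q_n$. By Lemma~\ref{LemBasic}(2), it follows that
$$q_n^{-1}\;\le\;\rho(X_i)\;\le\;q_n\qquad\text{whenever }X_i\notin\cP.$$
Let $b_n$ be the number of $i\in\Lambda_n$ with $X_i\notin\cP$. Then $b_n/q_n\le\rho(X)^n\le b_nq_n$, and therefore
$$\rho(X)\;=\;\lim_{n\to\infty}b_n^{1/n}.$$
The right-hand side depends on $\rho$ only through $\cP$.
\end{proof}

\begin{question}
Is $\ker:\Dim R\to\Spc R$ a bijection for every $\mE_3$-ring? The proof above does not carry over to $p$-local rings. There the numbers $v_i$ become composition multiplicities of the $\mF_pS_n$-module $(V/pV)^{\otimes n}$, for which we have no subexponential bound.
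\end{question}

\begin{thebibliography}{DHKK}

\bibitem[Ba]{Ba} P.~Balmer: The spectrum of prime ideals in tensor triangulated categories. J. Reine Angew. Math. 588 (2005), 149--168.

\bibitem[BKS]{BKS} P.~Balmer, H.~Krause, G.~Stevenson: Tensor-triangular fields: ruminations. Selecta Math. (N.S.) 25 (2019). arXiv:1707.02167.

\bibitem[BHR]{BHR} T.~Barthel, L.~Hyslop, M.~Ramzi: Geometric points in tensor triangular geometry. arXiv:2603.25664.

\bibitem[CR]{CR} A.~Chedalavada, F.~Riedel: The invariant cell number property for $\mE_4$-rings. arXiv:2610.22162.

\bibitem[CL]{CL} J.~Chuang, A.~Lazarev: Rank functions on triangulated categories. J. Reine Angew. Math. 781 (2021), 127--164.

\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof, V.~Ostrik: Incompressible tensor categories. Adv. Math. 457 (2024).

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov, M.~Kontsevich: Dynamical systems and categories. Contemp. Math. 621 (2014), 133--170.

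\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik: Tensor categories. Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[HS]{HS} M.J.~Hopkins, J.H.~Smith: Nilpotence and stable homotopy theory II. Ann. of Math. (2) 148 (1998), 1--49.

\bibitem[Hy]{Hy} L.~Hyslop: A nilpotence theorem for rational rigid 2-rings of moderate growth. arXiv:2605.24637.

\bibitem[Ja]{Ja} G.D.~James: The representation theory of the symmetric groups. Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Le]{Le} W.G.~Leavitt: The module type of a ring. Trans. Amer. Math. Soc. 103 (1962), 113--130.

\bibitem[Lu1]{HA} J.~Lurie: Higher algebra. Version of September 2017.

\bibitem[Lu2]{Rot} J.~Lurie: Rotation invariance in algebraic $K$-theory. Preprint, 2015.

\bibitem[Ma]{Ma} A.~Mathew: Residue fields for a class of rational $\mE_\infty$-rings and applications. J. Pure Appl. Algebra 221 (2017), 707--748.

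\bibitem[Ne]{Ne} A.~Neeman: The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.

\bibitem[Os]{Os} V.~Ostrik: On symmetric fusion categories in positive characteristic. Selecta Math. (N.S.) 26 (2020), Paper No. 36.

\bibitem[Ra]{Ra} D.C.~Ravenel: Nilpotence and periodicity in stable homotopy theory. Ann. of Math. Stud. 128, Princeton University Press, 1992.

\bibitem[Ri]{Ri} F.~Riedel: Nilpotence phenomena over $\mE_\infty$-rings in positive characteristic. arXiv:2508.12462.

\bibitem[St]{St} V.~Strassen: The asymptotic spectrum of tensors. J. Reine Angew. Math. 384 (1988), 102--152.

\bibitem[Zu]{Zu} J.~Zuiddam: Algebraic complexity, asymptotic spectra and entanglement polytopes. PhD thesis, University of Amsterdam, 2018.

\end{thebibliography}
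\end{document}
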